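# Dynamic Distinct Substring Counting in Polylogarithmic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The number of distinct substrings of a string can be read off its suffix tree in linear time. We study this quantity for a string of length at most $n$ in which letters are inserted, deleted, and substituted at arbitrary positions. A single edit may create or destroy $\Theta(n^2)$ substrings. We show that their exact number can nevertheless be maintained deterministically in $O(\log^6 n\log^* n)$ amortized time per edit. The same data structure maintains a shortest unique substring, and a longest common substring of any constant number of strings. It builds on the reduction from strings to planar point sets that Charalampopoulos, Gawrychowski, and Pokorski [ICALP 2020] designed for the dynamic longest common substring of two strings, which we turn into a bijection.

We then settle the complexity of counting by length. Let $d_\ell$ be the number of distinct substrings of length $\ell$. The compressibility measure $\delta=\max_\ell d_\ell/\ell$ can be maintained exactly in $\tilde O(\sqrt n)$ amortized time, and this exponent is optimal under SETH. Queries for $d_\ell$ admit $\tilde O(n^{1/3})$ amortized time per operation, as part of an update–query trade-off that is optimal under the OMv conjecture.

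## 1 Introduction

Counting the distinct substrings of a string is a textbook application of the suffix tree [Wei73], and takes linear time over integer alphabets [Far97]. The same tree yields a shortest unique substring (SUS), that is, a shortest string with exactly one occurrence. It also yields the number $d_\ell$ of distinct substrings of each length $\ell$. The *substring complexity* $\delta=\max_\ell d_\ell/\ell$ originates in the work of Raskhodnikova, Ron, Rubinfeld, and Smith [RRRS13] and has become a standard measure of repetitiveness [KNP23]. Its computation has been studied in small space [BFGP23] and in streams [BCC+24].

> **Problem:** Distinct Substrings
>
> **Input:** A string $T$ of length at most $n$.
>
> **Output:** The number of distinct non-empty substrings of $T$.

We want to keep these statistics up to date while $T$ undergoes *edits*: insertions, deletions, and substitutions of single letters at arbitrary positions.

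Much is known about other problems in this model. Equality and longest common prefix queries can be supported in polylogarithmic time [MSU97, NII+16, GKK+18], and so can access to the suffix array [KK22]. For the longest common substring (LCS) of two strings, Amir, Charalampopoulos, Pissis, and Radoszewski [ACPR20] obtained $\tilde O(n^{2/3})$ update time, which Charalampopoulos, Gawrychowski, and Pokorski [CGP20] reduced to polylogarithmic. In contrast, Boneh, Golan, and Kraus [BGK26] proved that the exponent $2/3$ is the right one for the LZ77 factorization, assuming the Strong Exponential Time Hypothesis (SETH).

For the statistics considered here, earlier work restricts the updates to the ends of the string. Kucherov and Nekrich [KN25] maintain $\delta$ in $O(\log n)$ amortized time when letters are appended. Minimal unique substrings can be maintained under appends [KöK26] and in a sliding window [MKA+19]. To our knowledge, no sublinear update time under arbitrary edits has been published for the number of distinct substrings, for a SUS, or for the exact value of $\delta$. The dynamic suffix array returns one entry at a time, whereas these statistics depend on all entries. The closest result is that of [BGK26], which implicitly maintains the longest previous factor array in $\tilde O(n^{2/3})$ time. That array determines every $d_\ell$, so their method can plausibly be adapted to counting within the same time. This raises the question of whether counting behaves like LCS or like LZ77.

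We show that the answer depends on what is counted. The total number of distinct substrings can be maintained in polylogarithmic time. This is a special case of a theorem that counts, and finds a shortest and a longest of, the strings with prescribed small numbers of occurrences in a constant number of dynamic strings. Separating the count by length makes the problem polynomially hard, and we determine the exponents.

Table 1 lists the results. The algorithms are deterministic and their update times are amortized. The lower bounds use only substitutions, over an integer alphabet, and allow any polynomial preprocessing time.

| Statistic | Update time | Query time | |
|---|---|---|---|
| Number of distinct substrings, SUS, LCS of $O(1)$ strings | $O(\log^6 n\log^* n)$ | $O(1)$ | Theorem 3.1 |
| $d_\ell$ for a given $\ell$ | $\tilde O(n^{\mu})$ | $\tilde O(n^{1-2\mu})$ | Theorem 4.1 |
| $d_\ell$, impossible under OMv | $O(n^{\mu-\varepsilon})$ | $O(n^{1-2\mu-\varepsilon})$ | Theorem 5.2 |
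| $\delta$ | $\tilde O(\sqrt n)$ | $O(1)$ | Theorem 4.2 |
| $\delta$, impossible under SETH | $O(n^{1/2-\varepsilon})$ | $O(n^{1/2-\varepsilon})$ | Theorem 5.4 |

*Table 1: Our results, for arbitrary constants $0<\mu<1/2$ and $\varepsilon>0$.*

**Techniques and roadmap.** The key idea is taken from [CGP20]. There, local consistency provides anchors at which equal fragments are aligned. The contexts to the left and to the right of the anchors are stored in two tries, and each pair of heavy paths gives a dynamic planar point set. Charalampopoulos, Mohamed, Pissis, Verbeek, and Zuba [CMP+26] use a similar reduction to compute a SUS of a static packed string.

To find a longest string, it is enough to represent every candidate *at least* once. To count, every substring must be represented *exactly* once, even in periodic regions. In Section 3 we achieve this by partitioning all fragments into product sets, called tiles, so that the anchor of a fragment depends only on the string it spells. An edit affects only $O(\log n\log^* n)$ of the tiles we keep. Distinct substrings then correspond bijectively to lattice points under staircases, which we count by extending the maxima structure of Overmars and van Leeuwen [OvL81].

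In Section 4 we observe that the squared widths of all staircases sum to $\tilde O(n)$. This gives the algorithms for $d_\ell$ and $\delta$. In Section 5 we encode a Boolean matrix in staircases to obtain the matching lower bounds.

## 2 Preliminaries

We write $[i..j]$, $[i..j)$, and so on for integer intervals, and $(z)_+=\max(z,0)$. For $1\le i<j\le |T|+1$, the *fragment* $T[i..j)$ is the occurrence of $T[i]\cdots T[j-1]$ at position $i$. We identify it with the pair $(i,j)$. The *$a$-window* at $s$ is $T[s..s+a)$, and it *fits* if $s+a\le |T|+1$. A string $X$ has *period* $p$ if $X[i]=X[i+p]$ whenever both letters exist. A point $(x',y')$ *dominates* $(x,y)$ if $x'\ge x$ and $y'\ge y$. Elements of $\mathbb Z_{\ge0}^2$ are called *cells*.

We use the word RAM with $\Theta(\log n)$-bit words, and letters are integers of $O(\log n)$ bits. The notation $\tilde O$ hides factors polylogarithmic in $n$. A *longest common extension* (LCE) query asks for the length of the longest common prefix of two given suffixes. We need the following weak form of a known result.

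**Lemma 2.1** ([NII+16, Theorems 1 and 2]). *A string of length at most $n$ can be maintained deterministically in $O(n)$ space so that edits and LCE queries take $O(\log^2 n)$ time.*

We apply it to the concatenation of our strings and their reverses. This lets us compare any two fragments, or their reverses, in $O(\log^2 n)$ time.

We also keep the letters of each string in a balanced tree with subtree sizes. A stored position is a pointer into this tree, so it need not be changed when an edit shifts it. A set of positions then supports updates and predecessor searches in $O(\log^2 n)$ time. For such a set $X$, let
$$\mathrm{pred}_X(s)=\max(\{z\in X: z<s\}\cup\{0\}),\qquad \mathrm{succ}_X(s)=\min(\{z\in X:z\ge s\}\cup\{\infty\}).$$

## 3 Dynamic Distinct Substrings

Fix constants $h,t\ge1$ and consider strings $T_1,\dots,T_h$. The *profile* of a non-empty string $X$ is the vector in $[0..t]^h$ whose $g$-th entry is the number of occurrences of $X$ in $T_g$, capped at $t$. This section proves the following theorem.

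**Theorem 3.1.** *Let $T_1,\dots,T_h$ be initially empty dynamic strings of length at most $n$. For every non-zero profile, we can maintain the number of strings with this profile and, if there are any, an occurrence of a shortest and of a longest one. The algorithm is deterministic, uses $\tilde O(n)$ space, and takes $O(\log^6 n\log^* n)$ amortized time per edit.*

The case $h=t=1$ counts distinct substrings. For $h=1$ and $t=2$, the profile $(1)$ gives a SUS. For $t=1$, the profile $(1,\dots,1)$ gives the number of common substrings of the $h$ strings and a longest one.

To see the plan, suppose that each substring has a canonical factorization $UCV$ around a core $C$. The substrings with a fixed core then correspond to pairs consisting of a node in the trie of reversed left contexts and a node in the trie of right contexts. If each node is restricted to one path, the pairs that actually occur form the region under a staircase. It remains to add up the areas of these regions. The main difficulty is to define cores so that the contexts have this product structure and few of them are affected by an edit.

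### 3.1 A Locally Consistent Hierarchy

We select nested sets of positions by deterministic coin tossing [CV86, MSU97]. The construction is a variant of the partitioning sets of [BGP20, KS24]. As in [KS24], the initial labels are substrings themselves. Related sets are maintained dynamically in [KK22]. We give full details because we need nested sets in which membership depends only on the text to the *right* of a position.

Let $\lambda=O(\log^* n)$ be a parameter fixed below, and put
$$\alpha_0=1,\qquad \beta_k=\alpha_k+2^{k+2},\qquad \alpha_{k+1}=\beta_k+(\lambda+2)2^{k+1}.$$
Then $2^k\le\alpha_k=O(2^k\log^* n)$. For a string $T$ of length at most $n$, let $B_0=[1..|T|]$. At level $k$, two positions are *close* if they differ by less than $2^{k+1}$. We obtain $B_{k+1}$ from $B_k$ in two steps.

**Removing periodic positions.** Consider each $s\in B_k$ whose $\beta_k$-window fits. If the next element $s'$ of $B_k$ exists and is close to $s$, and this window has period $p(s):=s'-s$, we put $s$ in $P_k$. Otherwise we put $s$ in $A_k$.

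**Coin tossing.** Split $A_k$ into *chains*, which are maximal sequences of consecutive elements in which neighbors are close. Label each $s\in A_k$ with the binary encoding of its $\beta_k$-window. Then perform $\lambda$ rounds of simultaneous relabeling. In a round, let $q$ be the least index, counted from $0$, at which the labels of $s$ and of the next element of its chain differ. Take $q=0$ if $s$ is last. The new label of $s$ is $2q$ plus the $q$-th bit of its old label.

A round maps $b$-bit labels into $[0..2b)$. Hence we can fix $\lambda=O(\log^* n)$, depending only on $n$, so that the final labels $\chi(s)$ lie in $[0..5]$. We put $s$ in $B_{k+1}$ if its $\alpha_{k+1}$-window fits and either

- $s$ is last in its chain, or
- the next two elements $s',s''$ of its chain exist and $\chi(s)>\chi(s')<\chi(s'')$.

Only $O(\log n)$ levels are non-empty.

**Lemma 3.2.** *The following hold for every $k$.*

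*(a) Distinct elements of $B_k$ differ by at least $2^k$.*

*(b) Whether $s\in B_k$ is determined by the $\alpha_k$-window at $s$. Whether $s\in A_k$, whether $s\in P_k$, and the value $p(s)$ are determined by the $\beta_k$-window. These rules do not depend on $T$ or $s$, and membership fails if the window does not fit.*

*(c) If $s\in A_k$ and $s+20\cdot2^k+\alpha_{k+1}\le|T|+1$, then $\mathrm{succ}_{B_{k+1}}(s)\le s+20\cdot 2^k$.*

*Proof.* We prove (a) and (b) by induction. Both are clear for $B_0$.

(a) Suppose that $s<s'$ are close elements of $B_{k+1}$. By induction, no element of $B_k$ lies between them, so they are neighbors in a chain. As $s$ was selected, $s'$ has a next element $s''$ with $\chi(s')<\chi(s'')$. Then $s'$ is not selected, a contradiction.

(b) The $\beta_k$-window at $s$ contains the $\alpha_k$-windows at all positions of $[s..s+2^{k+1}]$. This gives the claims about $A_k$, $P_k$, and $p(s)$. Selection into $B_{k+1}$ depends on the $\beta_k$-windows of $s$ and of the next $\lambda+2$ elements of its chain, as far as they exist. These elements lie in $[s..s+(\lambda+2)2^{k+1}]$, and the $\beta_k$-windows at all these positions lie inside the $\alpha_{k+1}$-window at $s$.

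(c) By (a), neighbors $s<s'$ in a chain are consecutive in $B_k$. Their initial labels differ, since otherwise the window at $s$ would have period $s'-s$ and $s$ would be in $P_k$. They remain different after each round: equal new labels would mean that the old labels agree at the index chosen by $s$.

Now let $s=s_0,s_1,\dots$ be the chain from $s$ on. If it ends at some $s_r$ with $r\le10$, then $s_r$ is selected. Otherwise $\chi(s_0),\dots,\chi(s_{11})$ has an interior local minimum $\chi(s_r)$, because a sequence over $[0..5]$ that strictly increases and then strictly decreases has at most $11$ terms. Then $s_{r-1}$ is selected. In both cases the position is at most $s+20\cdot2^k$, so its window fits. ∎

For $s\in P_k$, let $e(s)$ be the largest $e\le|T|+1$ such that $T[s..e)$ has period $p(s)$. A *progression* is a maximal sequence $s_1<\dots<s_m$ of consecutive elements of $B_k$ that all lie in $P_k$. We write $s_{m+1}$ for the next element of $B_k$, which exists because $s_m\in P_k$.

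**Lemma 3.3.** *All elements of a progression have the same values $p$ and $e$. Moreover, $s_{r+1}=s_r+p$ for $r\in[1..m]$, and $s_m+\beta_k\le e<s_{m+1}+\beta_k$.*

*Proof.* Let $s\in P_k$, $p=p(s)$, and $s'=s+p$. For $z\in(s..s']$, the $\alpha_k$-windows at $z$ and $z+p$ lie inside the $\beta_k$-window at $s$, so they are equal. By Lemma 3.2(b), the element of $B_k$ after $s'$ is $s'+p$. Thus $s'\in P_k$ exactly when its $\beta_k$-window fits and has period $p$. This window overlaps the one at $s$ in at least $p$ letters, so the condition is equivalent to $s'+\beta_k\le e(s)$. When it holds, $p(s')=p$ and $e(s')=e(s)$. The lemma follows by induction along the progression. ∎

### 3.2 Anchoring Every Substring Exactly Once

A *tile* is a set $I\times J$ of fragments $(i,j)$. The tiles of level $k$ are of three types.

1. For each $s\in B_k$, take $I=(\mathrm{pred}_{B_k}(s)..s]$. Take $J=[s+\alpha_k..e(s)]$ if $s\in P_k$, and $J=[s+\alpha_k..s+\beta_k)$ otherwise.
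2. For each progression, take $I=(\mathrm{pred}_{B_k}(s_1)..s_m]$ and $J=(e..s_{m+1}+\beta_k)$.
3. For each $s\in A_k$, take $I=(\mathrm{pred}_{A_k}(s)..s]$ and $J=[s+\beta_k..\mathrm{succ}_{B_{k+1}}(s)+\alpha_{k+1})$.

Every $J$ is then intersected with $[1..|T|+1]$, and empty tiles are dropped.

A tile $[a..b]\times[c..f]$ has *left wing* $T[a..b)$, *core* $T[b..c)$, *right wing* $T[c..f)$, and *span* $[a..f]$. The wings may be empty, but the core is not. The fragments in the tile consist of a suffix of the left wing, the core, and a prefix of the right wing. The *signature* of a tile consists of its level, its type, and the string spelled by its core.

**Lemma 3.4.** *Every fragment belongs to exactly one tile. The signature of this tile, and the position of the core within the fragment, depend only on the string spelled by the fragment.*

*Proof.* Fix $i$, and let $b_k=\mathrm{succ}_{B_k}(i)$ and $a_k=\mathrm{succ}_{A_k}(i)$. Since $B_{k+1}\subseteq A_k\subseteq B_k$, we have $b_k\le a_k\le b_{k+1}$. If $b_k=\infty$, no level-$k$ tile has $i\in I$. Otherwise such tiles are the type-1 tile of $b_k$, the type-2 tile of the progression containing $b_k$, and the type-3 tile of $a_k$, as far as they exist.

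**Claim.** The intervals $J$ of these tiles partition $[b_k+\alpha_k..b_{k+1}+\alpha_{k+1})\cap[1..|T|+1]$.

The type-3 tile covers exactly the values $j\ge a_k+\beta_k$ in this range, because $\mathrm{succ}_{B_{k+1}}(a_k)=b_{k+1}$. For the smaller values there are three cases.

- If $b_k\in A_k$, then $a_k=b_k$ and the type-1 tile covers exactly these values.
- If the $\beta_k$-window at $b_k$ does not fit, then $a_k=\infty$ and the type-1 tile reaches $|T|+1$.
- If $b_k\in P_k$, then by Lemma 3.3 the tiles of types 1 and 2 partition the values below $s_{m+1}+\beta_k$. Either $a_k=s_{m+1}$, or the $\beta_k$-window at $s_{m+1}$ does not fit. In the latter case $a_k=\infty$ and the two tiles reach $|T|+1$.

This proves the claim. As $b_0+\alpha_0=i+1$, the first statement follows.

For the second statement, let $X=T[i..j)$ and build the hierarchy for the string $X$ on its own. By Lemma 3.2(b), the sets $B_k(X)$, $A_k(X)$, and $P_k(X)$ consist, up to a shift, of the elements of the corresponding sets for $T$ whose windows lie inside $T[i..j)$. The level of the tile is the largest $k$ with $b_k+\alpha_k\le j$, which is the largest $k$ with $B_k(X)\neq\emptyset$. Let $s=\min B_k(X)$.

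- The type is 3 exactly when $a_k+\beta_k\le j$, that is, when $A_k(X)\ne\emptyset$. The core is the $\beta_k$-window at $\min A_k(X)$.
- Otherwise, the type is 2 exactly when $b_k\in P_k$ and $j>e(b_k)$. Equivalently, $s\in P_k(X)$ and the suffix of $X$ starting at $s$ does not have period $p=p(s)$. If $X[e']$ is the first letter breaking this period, the core starts at $s+p\lfloor(e'-\beta_k-s)/p\rfloor$ and ends with $X[e']$.
- Otherwise, the type is 1 and the core is the $\alpha_k$-window at $s$.

Each description refers to $X$ alone. ∎

The type-1 tiles of a long progression all extend to its end, so one edit may affect many of them. We therefore *discard* the type-1 tile of $s_r$ for every $r>t+1$. All other tiles are *kept*.

**Lemma 3.5.** *For every string $X$, counting only its occurrences in kept tiles does not change its profile.*

*Proof.* By Lemma 3.3, the type-1 tiles of $s_2,\dots,s_m$ have equal left wings and equal cores, and each right wing is a prefix of the preceding one. So if $X$ occurs in a discarded tile, it also occurs in each of the $t$ kept tiles of $s_2,\dots,s_{t+1}$. ∎

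Let $\gamma_k=\alpha_{k+1}+(t+11)2^{k+1}=O(2^k\log^* n)$.

**Lemma 3.6.** *An interval $[w_1..w_2]$ of length $O(\gamma_k)$ meets the spans of $O(\log^* n)$ kept tiles of level $k$. Given the hierarchy, they can be listed in $O(\log^2 n\log^* n)$ time.*

*Proof.* Let $Z$ consist of $B_k\cap[w_1-\gamma_k..w_2]$ together with $\mathrm{succ}_{B_k}(w_2)$ and $\mathrm{succ}_{A_k}(w_2)$, if finite. By Lemma 3.2(a), $|Z|=O(\log^* n)$. Say that a progression *owns* its type-2 tile and the type-1 tiles of its elements. Any other tile is owned by the position $s$ that defines it.

We claim that a tile $[a..b]\times[c..f]$ whose span meets $[w_1..w_2]$ is owned by an element of $Z$ or by a progression that intersects $Z$. If $b>w_2$, then $w_2\in[a..b]$, and one of the two successors proves the claim. So let $b\le w_2$.

- If the owner is the position $b$, then $f\le b+\gamma_k$, using Lemma 3.2(c) for type 3. Hence $b\in Z$.
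- If the owner is a progression, then $s_1\le w_2$ and $w_1\le f\le s_m+\gamma_k$. Its step is smaller than $\gamma_k$, so it has an element in $[w_1-\gamma_k..w_2]$.

Every owner has at most $t+2$ kept tiles. Given an element $s$ of a progression, an LCE query yields $e$, and $s_m=s+p\lfloor(e-\beta_k-s)/p\rfloor$. Also, $s_1$ is the first element of $B_k$ after $\mathrm{pred}_{A_k}(s)$. Thus each element of $Z$ costs $O(1)$ searches and LCE queries. ∎

**Lemma 3.7.** *There are $O(n)$ tiles. An edit deletes and inserts $O(\log n\log^* n)$ kept tiles, and all other kept tiles retain their signatures and wings. These changes can be computed in $O(\log^4 n)$ time.*

*Proof.* The first statement follows from Lemma 3.2(a).

Inspecting the three types shows that the following data determine whether $[a..b]\times[c..f]$ is a kept level-$k$ tile of a given type:

- the letters at positions in $[a..f]$;
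- which positions of $[a-(t+1)2^{k+1}..f]$ belong to $B_k$, $A_k$, $P_k$, and $B_{k+1}$;
- whether $a=1$ and whether $f=|T|+1$.

Here we use that the type-1 tile of $s$ is discarded exactly when $s$ and its $t+1$ predecessors in $B_k$ all lie in $P_k$, in which case they are within distance $(t+1)2^{k+1}$ of $s$. By Lemma 3.2(b), all these data are determined by the part of $T$ in $[a-\gamma_k..f+\gamma_k]$, including any end of $T$ that falls in this range.

Write the edit as $UxV\to Ux'V$, where $|x|,|x'|\le1$. Call a level-$k$ tile of the old string *near* if its span meets $[|U|+1-\gamma_k..|Ux|+\gamma_k]$, and similarly for the new string with $x'$ in place of $x$. By the above, the kept tiles that are not near are the same in both strings, up to a shift. Lemma 3.6 bounds and lists the near ones.

It remains to update the hierarchy, which we do level by level. A position keeps its membership in $A_k$, $P_k$, and $B_{k+1}$ if it lies in $V$ or its $\alpha_{k+1}$-window lies in $U$. Only $O(\log^* n)$ other positions belong to the old or the new $B_k$. We remove the old ones from the three sets and evaluate the definitions for the new ones. Each test of periodicity and each first-round label needs one LCE query. This takes $\log^2 n\cdot(\log^* n)^{O(1)}$ time per level. ∎

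### 3.3 From Pairs of Tries to Point Sets

For each signature we maintain two multisets of strings: the reversed left wings and the right wings of its kept tiles, taken over all of $T_1,\dots,T_h$. We process an edit by first deleting the old near tiles, then changing the text, and then inserting the new near tiles. Thus every stored string is always a fragment of the current text or the reverse of one.

The *trie* of a multiset has a node for each prefix of its strings, including the empty prefix. We do not store the trie. We only maintain a partition of its nodes into downward paths. Each string stores its *route*: the list of paths containing its prefixes, with the number of its prefixes on each. As in [CGP20], we use heavy paths with partial rebuilding.

**Lemma 3.8.** *Under insertions and deletions in a multiset of $O(n)$ strings, the partition can be maintained so that every route has length $O(\log n)$. In the amortized sense, an update changes $O(\log n)$ routes and takes $O(\log^3 n)$ time.*

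*Proof.* We keep the strings in lexicographic order in a balanced search tree. An inserted string finds the neighbor with which it has the longer common prefix, and copies that neighbor's route up to this prefix. Its remaining prefixes, if any, form a new path. A deleted string just drops its route, so paths may shrink or disappear.

The *weight* of a node is the number of strings having it as a prefix. Each path $\pi$ stores the weight $w(\pi)$ of its top node when $\pi$ was created, and the number $u(\pi)$ of later updates whose route contained $\pi$. If an update causes $u(\pi)>w(\pi)/8$ for some paths, we take the topmost one and repartition the subtree of its top node into heavy paths. That is, each node continues its path to a child of maximum weight.

The strings in this subtree are consecutive in sorted order. From the LCE values of neighbors we build their compacted trie and their new routes in $O(\log^2 n)$ time per string. There are at most $w(\pi)+u(\pi)<9u(\pi)$ such strings, and we charge them to the increments of $u(\pi)$.

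To bound the length of routes, consider a node $z$ outside a path $\pi$ whose parent lies on $\pi$. If $z$ was not on $\pi$ when $\pi$ was created, then its weight at that time was at most $w(\pi)/2$. If it was, then it has since disappeared and reappeared, so its weight was $0$ at some later time. In both cases its current weight is at most $w(\pi)/2+u(\pi)\le\frac58w(\pi)$. The top of $\pi$ has weight at least $\frac78w(\pi)$.

Hence each top along a route has at most $5/7$ of the weight of the previous one, and routes have length $O(\log n)$. An update therefore increments $O(\log n)$ counters, which gives the amortized bounds. ∎

Fix a signature with core $C$, a path $\pi$ of its left trie, and a path $\pi'$ of its right trie. We define a multiset $S$ of colored points. A kept tile of $T_g$ whose two routes have $x+1\ge1$ nodes on $\pi$ and $y+1\ge1$ nodes on $\pi'$ contributes the point $(x,y)$ with color $g$. The *offset* $o(S)$ is $|C|$ plus the depths of the tops of $\pi$ and $\pi'$. We store only non-empty point sets. The *profile of a cell* in $S$ records, for each color, the number of points that dominate it, capped at $t$.

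**Lemma 3.9.** *The point sets have the following properties.*

*(a) The strings with non-zero profile are in bijection with the pairs consisting of a point set $S$ and a cell $(x,y)$ dominated by a point of $S$. The string has length $o(S)+x+y$ and the same profile as the cell. Any dominating point yields an occurrence.*

*(b) There are $O(n\log^2 n)$ points. The sum of $o(S)+x+y$ over all points of all sets is at most some $\Lambda=O(n\log^3 n\log^* n)$.*

*(c) An edit causes $O(\log^4 n\log^* n)$ insertions and deletions of points, which can be computed in $O(\log^5 n\log^* n)$ time. Both bounds are amortized.*

*Proof.* (a) By Lemma 3.4, each substring $X$ has a unique signature and a unique factorization $X=UCV$ around the core. Its occurrences correspond one-to-one to the tiles with this signature whose left wing ends with $U$ and whose right wing starts with $V$. By Lemma 3.5, restricting to kept tiles preserves the profile. In particular, the reverse of $U$ and the string $V$ are nodes of the two tries.

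These nodes lie on unique paths $\pi$ and $\pi'$, at some distances $x$ and $y$ from the tops. We map $X$ to the cell $(x,y)$ of the point set of $(\pi,\pi')$. The kept tiles in which $X$ occurs are exactly those whose point in this set dominates $(x,y)$.

Conversely, a dominated cell determines $U$, $C$, and $V$. The tile of a dominating point contains an occurrence of $UCV$ with this factorization, so $UCV$ is mapped to that cell.

(b) A tile contributes $O(\log^2 n)$ points, and for each of them $o(S)+x+y$ is at most the length of its span. By Lemma 3.6, each position lies in $O(\log n\log^* n)$ spans of kept tiles.

(c) By Lemmas 3.7 and 3.8, an edit changes the routes of $O(\log^2 n\log^* n)$ tiles, amortized. For each of them we delete and reinsert $O(\log^2 n)$ points. We locate a point set in $O(\log n)$ time in a search tree keyed by pairs of path identifiers. We locate the signature of a new tile in $O(\log^3 n)$ time in another search tree, where each signature is represented by any of its current tiles. ∎

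We are left with a geometric problem, which we solve in Section 3.4.

> **Problem:** Dynamic Dominance Profiles
>
> **Input:** A multiset of $O(n)$ points in $[0..n]^2$ with colors in $[1..h]$.
>
> **Update:** Insert or delete a point.
>
> **Query:** Given a non-zero profile, return the number of cells with this profile, and such cells with minimum and with maximum $x+y$, each with a dominating point.

**Lemma 3.10.** *Dynamic Dominance Profiles can be solved with $O(\log^2 n)$ update time, $O(\log n)$ query time, and $O(\log^2 n)$ space per point.*

**Wrap-up.** We store each point set in the structure of Lemma 3.10. For each profile we maintain the sum of the counts over all point sets. We also maintain two heaps with the minimum and the maximum of $o(S)+x+y$ reported by each set $S$. By Lemma 3.9(a), these give the required answers. By Lemma 3.9(c), an edit takes $O(\log^4 n\log^* n)\cdot O(\log^2 n)$ amortized time, and by Lemma 3.9(b) the space is $\tilde O(n)$. This proves Theorem 3.1.

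### 3.4 Dynamic Dominance Profiles (Proof of Lemma 3.10)

Overmars and van Leeuwen [OvL81] maintain a staircase by splitting and concatenating the staircases of two halves of the point set. We apply their approach to a constant-size family of boundaries that is closed under this recursion.

A *condition* is a product $\varphi=\varphi_1\times\dots\times\varphi_h$, where each $\varphi_g$ is either $\{i\}$ with $0\le i<t$ or $[i..\infty)$ with $0\le i\le t$. There are $O(1)$ conditions, and having a given profile is one of them. For $\rho\in[0..t]^h$, the set $\varphi-\rho=\{z\in\mathbb Z_{\ge0}^h:z+\rho\in\varphi\}$ is either a condition or empty.

Let $N$ be the least power of two exceeding $n$. Take the complete binary tree over the abscissae $[0..N)$, and store only the nodes whose range contains a point. Consider a node $v$ with range $[a..b)$. For $x\in[a..b]$ and $y\in[0..N)$, let $\mathrm{cnt}_v(x,y)$ be the vector counting, by color, the points in $[x..b)\times[y..N)$. The extra column $x=b$, where this vector is zero, is included on purpose.

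Each entry of $\mathrm{cnt}_v(x,y)$ is monotone in $x$. Hence, for fixed $y$ and $\varphi$, the columns $x$ with $\mathrm{cnt}_v(x,y)\in\varphi$ form an interval. Denote its ends by $\mathrm{lo}_{v,\varphi}(y)$ and $\mathrm{hi}_{v,\varphi}(y)$, both undefined if it is empty.

The node $v$ stores these piecewise constant functions for all $\varphi$. Each is a list of pieces in a persistent balanced tree. Pieces are cut only just above the ordinate of a point of $v$, so there are $O(n)$ of them, and a split or a concatenation takes $O(\log n)$ time. The node also stores its $t$ highest points of each color.

**Claim.** The data of a node $v$ can be computed from the data of its children $v_L,v_R$ in $O(\log n)$ time.

*Proof.* This is clear for the highest points. Let the children have ranges $[a..c)$ and $[c..b)$. A child without points has constant functions, which we create on demand.

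Let $\rho(y)$ be $\mathrm{cnt}_{v_R}(c,y)$ with entries capped at $t$. It is constant on each of at most $ht+1$ intervals of ordinates, given by the highest points of $v_R$. Fix such an interval and its value $\rho$. A column $x\ge c$ satisfies $\varphi$ in $v$ exactly when it does so in $v_R$. A column $x\le c$ satisfies $\varphi$ in $v$ exactly when it satisfies $\varphi-\rho$ in $v_L$. There are three cases.

1. If $\rho\in\varphi$, then column $c$ qualifies. So $\mathrm{lo}_{v,\varphi}=\mathrm{lo}_{v_L,\varphi-\rho}$ and $\mathrm{hi}_{v,\varphi}=\mathrm{hi}_{v_R,\varphi}$ on this interval.
2. If $\rho_g<\min\varphi_g$ for some $g$, then no column $x\ge c$ qualifies. Both functions are those of $v_L$ for $\varphi-\rho$, or are undefined if $\varphi-\rho$ is empty.
3. Otherwise $\rho_g>\max\varphi_g$ for some $g$, and no column $x\le c$ qualifies. Both functions are those of $v_R$ for $\varphi$.

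Thus each function of $v$ is a concatenation of $O(1)$ restrictions of functions of its children. ∎

A leaf keeps its points in a search tree, and its functions have $O(1)$ pieces determined by its highest points. An update recomputes one leaf-to-root path in $O(\log^2 n)$ time. Each node allocates $O(\log n)$ words. Only the node and its ancestors refer to them, so they can be freed when the node is recomputed.

Finally, we augment the balanced trees with the sums of $\mathrm{lo}(y)$ and of $\mathrm{hi}(y)+1$, the minimum of $\mathrm{lo}(y)+y$, and the maximum of $\mathrm{hi}(y)+y$, all taken over the $y$ where the function is defined. At the root, the difference of the two sums is the number of cells with the given profile, and the extrema give the two extreme cells. To find a point dominating a cell $(x,y)$, we take the highest point with abscissa at least $x$, which requires inspecting $O(\log n)$ nodes. This proves Lemma 3.10.

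## 4 Dynamic Substring Complexity

We now take $h=t=1$. By Lemma 3.9(a), $d_\ell$ is the total number of dominated cells with $o(S)+x+y=\ell$.

The *columns* of a point set $S$ are its distinct abscissae, and its *width* $w(S)$ is their number. As $o(S)\ge1$, the set $S$ contributes at least $1+2+\dots+w(S)$ to the sum in Lemma 3.9(b). Therefore
$$\sum_S w(S)^2\le2\Lambda=\tilde O(n).\tag{1}$$

Let $(x_1,y_1),(x_2,y_2),\dots$ be the distinct maximal points of $S$ from left to right, and let $x_0=-1$. The dominated cells are partitioned by the rectangles $(x_{i-1}..x_i]\times[0..y_i]$. The lengths in a rectangle $[a..b]\times[0..c]$ with offset $o$ have the generating function
$$\xi^{o+a}(1-\xi^{b-a+1})(1-\xi^{c+1})/(1-\xi)^2.$$
We accordingly give the rectangle four *knots*: $o+a$ and $o+b+c+2$ with weight $+1$, and $o+b+1$ and $o+a+c+1$ with weight $-1$. If $\kappa(z)$ is the total weight of knots at $z$ in a family of rectangles, then the family contributes
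$$\sum_{z\le\ell}\kappa(z)(\ell-z+1)\tag{2}$$
to $d_\ell$. A *knot tree* is a search tree over the values $z$ with $\kappa(z)\ne0$, augmented with subtree sums of $\kappa(z)$ and $z\kappa(z)$. It supports updates and evaluates (2) in $O(\log n)$ time.

**Theorem 4.1.** *For every integer $\tau\ge1$, an initially empty string of length at most $n$ can be maintained deterministically in $\tilde O(\tau)$ amortized time per edit so that $d_\ell$, for any given $\ell$, can be computed in $\tilde O(1+n/\tau^2)$ time.*

*Proof.* Each column keeps its points in a heap, as only the highest one matters. We partition the columns of each point set into blocks of at most $\tau$ consecutive columns, so that any two adjacent blocks have more than $\tau$ columns together. After a point update, at most one split and $O(1)$ merges restore this invariant.

A set is *narrow* if it has a single block, which happens exactly when $w(S)\le\tau$. Any other set is *wide* and has at most $2w(S)/\tau+1\le3w(S)^2/\tau^2$ blocks. By (1), the wide sets have $O(\Lambda/\tau^2)$ blocks in total.

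One global knot tree stores the rectangles of all narrow sets. When a set is updated, we remove its old rectangles if it was narrow and add its new ones if it is now narrow. This takes $O(\tau\log n)$ time.

Each block stores the maximal points $(x_1,y_1),(x_2,y_2),\dots$ among its own points. For each $i$ it also stores a knot tree for the rectangles $(x_{j-1}..x_j]\times[0..y_j]$ with $2\le j\le i$. These are versions of one persistent tree, so a changed block is rebuilt in $O(\tau\log n)$ time. Lemma 3.9(c) now gives the update time.

A query evaluates (2) in the global tree and then visits each wide set. A right-to-left pass finds, for each block, the largest ordinate $y^*$ in later blocks, or $y^*=-1$ if there are none. The maximal points of the whole set that lie in this block are its local maximal points with $y_i>y^*$. They form a prefix, which we find by binary search. One stored knot tree accounts for the rectangles of all points in this prefix except the first. The rectangle of the first point is determined by the preceding maximal point of the set, found in a left-to-right pass. Thus each block costs $O(\log n)$ time. ∎

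Choosing $\tau=\lceil n^{1/3}\rceil$ gives $\tilde O(n^{1/3})$ time for both operations. At the end of the trade-off, we obtain all values $d_\ell$ at once.

**Theorem 4.2.** *For an initially empty string of length at most $n$, the exact value of $\delta$ can be maintained deterministically in $\tilde O(\sqrt n)$ amortized time per edit. Within the same time, we can output the whole function $\ell\mapsto d_\ell$ as $\tilde O(\sqrt n)$ affine pieces.*

*Proof.* Take $\tau=\lceil\sqrt{2\Lambda}\rceil$. By (1), all sets are narrow after every edit, so the global tree contains all knots. A point $(x,y)\in S$ accounts for at most four knots, each in $[1..o(S)+x+y+2]$. Hence the knots sum to $O(\Lambda)$, and they take $O(\sqrt\Lambda)$ distinct values.

By (2), $d_\ell$ is affine in $\ell$ between consecutive knots, and one scan of the tree lists the pieces. On each piece $d_\ell/\ell$ is monotone, so $\delta$ is attained at an endpoint of a piece. ∎

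## 5 Lower Bounds

We rely on two standard hypotheses.

- The *OMv conjecture* [HKNS15] states that no algorithm can compute the Boolean products of an $N\times N$ matrix with $N$ vectors, arriving online, in $O(N^{3-\varepsilon})$ total time for a constant $\varepsilon>0$.
- *SETH* implies that for every $\varepsilon>0$ there is a constant $C$ for which the following cannot be done in $O(N^{2-\varepsilon})$ time [Wil05]: given two sets of $N$ vectors in $\{0,1\}^{\lceil C\log N\rceil}$, decide whether a vector of the first is orthogonal to a vector of the second.

Our reductions bound the total running time, so they apply to amortized bounds as well.

For a string $G$ and $\ell\ge1$, let $\mathrm{rep}_\ell(G)$ be the number of its fragments of length $\ell$ minus $d_\ell(G)$, and let $F_G(\ell)=|G|-\mathrm{rep}_\ell(G)$. Then
$$d_\ell(G)=F_G(\ell)-\ell+1\ \text{ for }\ell\le|G|,\qquad F_{\mathtt a^z}(\ell)=\min(\ell,z).$$
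If $G$ and $G'$ have disjoint alphabets, every fragment of $GG'$ that crosses the boundary is unique, so $F_{GG'}=F_G+F_{G'}$. Below, *every gadget uses its own copy of the alphabet*, and so the functions $F$ of the gadgets add up.

Let $M$ be a $0/1$ matrix with $R$ rows and $L\ge2$ columns. For row $i$, define the gadget
$$G_i=W_1\,\#_1\,W_2\,\#_2\cdots W_L\,\#_L\ \mathtt a^{2L}\,\mathtt c\,\mathtt b^{L},\qquad W_j=\mathtt a^{2j-1+M[i,j]}\,\mathtt c\,\mathtt b^{L-j}.$$
Strings of a similar shape appear in sensitivity lower bounds for repetitiveness measures [AFI23]. To *activate* $G_i$ means to substitute a new letter $\mathtt c'$ for its last $\mathtt c$.

For $u\in\{0,1\}^R$, let $T_u$ be $G_1\cdots G_R$ with the gadgets selected by $u$ activated. Its length is between $3L$ and $8RL^2$. Let $|u|$ be the number of ones in $u$. Let $uM$ be the product over the integers, and read entries at column indices outside $[1..L]$ as $0$. Finally, put
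$$\theta(\ell)=\min(\ell,L)+\min(\ell,L+1)-\min(\ell,2L+1).$$

**Lemma 5.1.** *For every $\ell\ge1$ we have $F_{T_u}(\ell)=F_{T_0}(\ell)+|u|\,\theta(\ell)+(uM)[\ell-L-1]$, where*
$$F_{T_0}(\ell)=\sum_{i=1}^R\Big(1+\min(\ell,L)+\min(\ell,2L)+\sum_{j=1}^L\min(\ell,L+j+1+M[i,j])\Big).$$

*Proof.* Fragments containing a separator $\#_j$ are unique. In an inactive gadget, each $W_j$ is a substring of $\mathtt a^{2L}\mathtt c\,\mathtt b^L$. Hence
$$\mathrm{rep}_\ell(G_i)=(2L-\ell)_++(L-\ell)_++\sum_j(|W_j|+1-\ell)_+ .$$
Since $|W_j|=L+j+M[i,j]$, this gives the formula for $F_{T_0}$.

After activation, $\mathtt a^{2L}\mathtt c'\mathtt b^L$ has as many distinct substrings of each length as before, but it no longer contains the substrings $\mathtt a^x\mathtt c\,\mathtt b^y$ of the words $W_j$. So $F_{G_i}(\ell)$ grows by the number of such strings of length $\ell$.

The string $\mathtt a^x\mathtt c\,\mathtt b^y$ occurs in some $W_j$ exactly when $x+2y<2L$, or $(x,y)=(2j,L-j)$ for some $j$ with $M[i,j]=1$. The first case gives $\min(\ell,(2L+1-\ell)_+)=\theta(\ell)$ strings of length $\ell$. The second gives $M[i,\ell-L-1]$ strings. ∎

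### 5.1 A Lower Bound for Counting Substrings of a Given Length

**Theorem 5.2.** *Let $0<\mu<1/2$ and $\varepsilon>0$ be constants. Unless the OMv conjecture fails, no data structure for strings of length at most $n$ with polynomial preprocessing time supports substitutions in $O(n^{\mu-\varepsilon})$ time and queries for $d_\ell$ in $O(n^{1-2\mu-\varepsilon})$ time.*

*Proof.* Let the preprocessing time be $O(n^c)$ with $c\ge1$. We may assume $\varepsilon<\min(\mu,1-2\mu)$. Given an $N\times N$ matrix, set $n=\lceil N^{1/(2c)}\rceil$, $L=\lfloor n^\mu\rfloor$, and $R=\lfloor n^{1-2\mu}/8\rfloor$. Cut the matrix into $O(N^2/(RL))$ submatrices of size $R\times L$, padding with zeros. Build the data structure for the string $T_0$ of each submatrix. This takes $O(N^{2.5})$ time in total.

To multiply a submatrix $M$ by a vector $u$, we activate the gadgets selected by $u$, query $d_{L+1+j}$ for all $j\in[1..L]$, and undo the activations. By Lemma 5.1, the answers reveal $uM$. The at most $2R$ substitutions and $L$ queries take $O(n^{1-\mu-\varepsilon})=O(RL\,n^{-\varepsilon})$ time. Over all submatrices and all $N$ vectors this is $O(N^{3-\varepsilon/(2c)})$, contrary to the conjecture. ∎

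### 5.2 A Lower Bound for Substring Complexity

The value $\delta$ is a maximum over all lengths. To make it reveal the largest entry of $uM$, we append gadgets that turn the other terms of Lemma 5.1 into a straight line.

**Lemma 5.3.** *Given $w_1,\dots,w_L\in\{0,1\}^D$, we can construct in $O(DL^2)$ time a string of length $O(DL^2)$ and an integer $\Delta$ with the following property. For any $v\in\{0,1\}^D$, we can specify $D$ substitutions in $O(D)$ time after which $\delta>\Delta$ if and only if $v$ is orthogonal to some $w_j$.*

*Proof.* Let $M$ have $R=2D$ rows, indexed by pairs $(q,b)\in[1..D]\times\{0,1\}$, with $M[(q,b),j]=1$ exactly when $b\cdot w_j[q]=0$. Given $v$, let $u$ select the $D$ rows $(q,v[q])$. Then $(uM)[j]=D$ if $v$ is orthogonal to $w_j$, and $(uM)[j]\le D-1$ otherwise. By Lemma 5.1,
$$F_{T_u}(\ell)=R+\sum_{z\in Z}\min(\ell,z)-D\min(\ell,2L+1)+(uM)[\ell-L-1],$$
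where $Z$ is a multiset of $R(L+2)+2D$ integers from $[L..2L+2]$ that does not depend on $v$.

Let $K=2L+2$, and for $z\in Z$ let
$$H_z=\mathtt a^{2K}\,\mathtt b^{z-1}\,\mathtt a^{2K}\,\mathtt b^{2K}\,\mathtt a^{2K}.$$
For $\ell\le2K$, the substrings of $H_z$ of length $\ell$ are two unary strings, $\ell-1$ strings of each of the forms $\mathtt a^+\mathtt b^+$ and $\mathtt b^+\mathtt a^+$, and $(\ell-z)_+$ strings of the form $\mathtt a^+\mathtt b^{z-1}\mathtt a^+$. Hence $F_{H_z}(\ell)=3\ell-1+(\ell-z)_+$, and so $F_{H_z}(\ell)+\min(\ell,z)=4\ell-1$.

We append to $T_0$ the following gadgets:

1. $H_z$ for each $z\in Z$;
2. $D$ copies of $\mathtt a^{2L+1}$;
3. $|Z|-R-D$ single letters;
4. $Q=\lceil n_0/K\rceil$ copies of $\mathtt a^K$, where $n_0=O(DL^2)$ is the length after the first three steps.

The total length is at least $2K$ and at most $2QK=O(DL^2)$. After the activations given by $u$, every $\ell\le2K$ satisfies
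$$d_\ell=(4|Z|-1)\ell+Q\min(\ell,K)+(uM)[\ell-L-1]-(D-1).$$

Set $\Delta=4|Z|-1+Q$. If $v$ is orthogonal to $w_j$, then $d_\ell=\Delta\ell+1$ for $\ell=L+1+j\le K$, so $\delta>\Delta$. Otherwise $d_\ell\le\Delta\ell$ for all $\ell\le2K$. For $\ell>2K$ we have $d_\ell\le2QK<\Delta\ell$, so in this case $\delta\le\Delta$. ∎

**Theorem 5.4.** *Let $\varepsilon>0$ be a constant. Unless SETH fails, no data structure for strings of length at most $n$ with polynomial preprocessing time supports both substitutions and reporting the exact value of $\delta$ in $O(n^{1/2-\varepsilon})$ time.*

*Proof.* Let the preprocessing time be $O(n^c)$ with $c\ge1$, and assume $\varepsilon\le1/2$. Consider two sets of $N$ vectors of dimension $D=O(\log N)$. Split the first set into groups of $L=\lceil N^{1/(2c)}\rceil$ vectors, repeating vectors in the last group if necessary. For each group, preprocess the string of Lemma 5.3, whose length is $\tilde O(L^2)$.

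For each group and each vector of the second set, perform the $D$ substitutions, compare $\delta$ with $\Delta$, and undo the substitutions. This decides whether an orthogonal pair exists in time
$$\tilde O\Big(\frac NL\big(L^{2c}+N\cdot L^{1-2\varepsilon}\big)\Big)=\tilde O\big(N^{2-\varepsilon/c}\big),$$
which contradicts SETH. ∎
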